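\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\Ord}[1]{\mathcal{O}(#1)}
\newcommand{\eps}{\epsilon}
\newcommand{\SIM}{\textsc{sim}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Initialization that preserves the forecast in Lorenz' five-mode model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Initialization removes fast gravity waves from atmospheric data, and ideally leaves the forecast of the slow Rossby waves unchanged. For the five-mode model of Lorenz, Cox \& Roberts concluded that this ideal is unattainable: gravity waves of amplitude $r$ should separate the initialized and uninitialized forecasts after a time of order $r^{-2}$, whatever the scheme.

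We prove that the model has no such limit. For Rossby waves of small amplitude $\eps$, an analytic change of variables reduces the slow equations to the uncoupled quasi-geostrophic triad, with an error of order $e^{-c/\eps}$. The gravity waves need not be small. It suffices that $2|b|r<2.4048\ldots$, where $b$ is the coupling. The resulting initialization preserves the forecast for an exponentially long time, except exponentially near a separatrix. For all but an exponentially small fraction of initial data, an exponentially small further correction preserves the forecast \emph{for all time}.

The error in the normal form cannot be removed. For every $b\ne0$ we prove that no smooth invariant slow manifold exists near the state of rest. For almost every $b$ the order $e^{-c/\eps}$ is the best possible, apart from the value of $c$.
\end{abstract}

\tableofcontents

\section{Introduction}

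The large-scale weather is carried by slow Rossby waves, but the equations of the atmosphere also support fast gravity waves. Measured data excite the fast waves spuriously. The data are therefore ``initialized'', or moved onto a slow manifold $\cM$ on which the fast variables are functions of the slow ones (Baer \& Tribbia~\cite{BT}; Leith~\cite{Leith}). One must then decide which point of $\cM$ to use. The natural requirement, put forward by Cox \& Roberts~\cite{CR} on the basis of Roberts~\cite{R89}, is that the choice should not change the forecast.

The standard test for such questions is the undamped five-mode model of Lorenz~\cite{L86}, henceforth L86. Cox \& Roberts~\cite{CR} gave a projection for L86 that is correct to first order in the gravity-wave amplitude $r$. They then found terms proportional to $r^2$ in the slow equations of a normal form. They concluded that the slow waves cannot be decoupled from the fast, that the projection cannot be made correct to second order, and that every initialization alters the forecast on a time-scale $r^{-2}$. The same limit is described for general slow manifolds in~\cite{CR95}.

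Much has since been learnt about the slow manifold itself. Camassa~\cite{Camassa} and Bokhove \& Shepherd~\cite{BS} wrote L86 as a pendulum coupled to an oscillator, and studied its chaotic orbits and invariant tori. The averaging method of Neishtadt~\cite{N84} yields manifolds that are invariant to within exponentially small terms (Gelfreich \& Lerman~\cite{GL02}; Kristiansen \& Wulff~\cite{KW}), and optimal balance computes points on them (Gottwald, Mohamad \& Oliver~\cite{GMO}). For Hamiltonian systems with one fast and one slow degree of freedom, Gelfreich \& Lerman~\cite{GL03} proved that the slow periodic orbits persist apart from exponentially small gaps, and that invariant tori lie near them. Vanneste~\cite{V04,V08} calculated the exponentially small gravity waves of L86 by formal asymptotics. These results keep the fast amplitude under control. To our knowledge none of them keeps an unbalanced solution \emph{in phase} with a balanced one, and that is what a forecast requires.

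In Section~\ref{s2} we show that the slow waves of L86 can be decoupled after all. The terms in $r^2$, and all the other corrections to the quasi-geostrophic triad, are removable to within an exponentially small error. In Section~\ref{s3} we deduce an initialization that preserves the forecast for exponentially long times and, for most data, for all time. In Section~\ref{s4} we prove that an exponentially small error in the normal form is unavoidable. Section~\ref{s5} discusses the scope of these results, which depend on the triad structure of the model. Two lemmas of a standard type are proved in the appendices, in the form in which we need them.

\section{A decoupled normal form for L86}
\label{s2}

\subsection{The model and its symmetries}

The Rossby-wave variables $\vec x=(U,V,W)$ and the gravity-wave variables $\vec y=(X,Z)$ satisfy
\begin{equation}
\begin{gathered}
\dot U=-V(W-bZ),\qquad \dot V=U(W-bZ),\qquad \dot W=-UV,\\
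\dot X=-Z,\qquad \dot Z=X+bUV,
\end{gathered}
\label{L86}
\end{equation}
where the coupling $b$ is any fixed real number. We write $\vec p=(\vec x,\vec y)$ and $B=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$, so that $e^{\alpha B}$ is rotation through the angle $\alpha$.

Let the reflections $\cR_U$, $\cR_V$ and $\cR_W$ change the signs of $(U,X)$, $(V,X)$ and $(W,Z)$, respectively. Each of them \emph{reverses}~(\ref{L86}): if $\vec p(t)$ is a solution then so is $\cR\vec p(-t)$. They act by the same sign changes on every set of five variables introduced below.

When $b=0$ the Rossby waves follow the quasi-geostrophic triad, whose vector field is
\[
\vec Q(\vec\chi)=(-vw,\;uw,\;-uv),\qquad \vec\chi=(u,v,w).
\]
The result of this section is that the coupled Rossby waves follow the same triad. Let $j_0=2.4048\ldots$ be the first positive zero of the Bessel function $J_0$, and write $r^2=\eta_1^2+\eta_2^2$. Throughout, $c$, $C$ and the constants implied by $\mathcal O$ are independent of $\eps$.

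\begin{theorem}\label{t1}
Fix $S>0$ and $R>0$ with $2|b|R<j_0$. There are $c_0>0$ and a complex neighborhood $\mathcal U$ of
$\{\vec\chi\in\mathbb C^3:|\vec\chi|\le S\}\times\{\vec\eta\in\mathbb R^2:r\le R\}$
with the following property. For every sufficiently small $\eps>0$ there is a change of variables $\vec p=\Psi(\vec\chi,\vec\eta)$ of the form
\begin{equation}
\begin{gathered}
\begin{bmatrix}U\\V\end{bmatrix}
=\frac{\eps\,e^{b\eta_1B}}{\sqrt{J_0(2br)}}\begin{bmatrix}u\\v\end{bmatrix}+\Ord{\eps^2},\\
W=\eps w+\Ord{\eps^2},\qquad \vec y=\vec\eta+\Ord{\eps|\vec\eta|+\eps^2},
\end{gathered}
\label{Psi}
\end{equation}
which transforms~(\ref{L86}) into
\begin{equation}
\dot{\vec\chi}=\eps\,\vec Q(\vec\chi)+\Ord{\mu},\qquad
\dot{\vec\eta}=\Omega B\vec\eta+\Ord{\mu},\qquad \mu=e^{-c_0/\eps},
\label{nf}
\end{equation}
where $\Omega=\Omega(u^2,v^2,w^2,r^2)=1+\Ord{\eps^2}$. The map $\Psi$ is holomorphic on $\mathcal U$, where all the estimates hold. It is real and one-to-one for real arguments, and it commutes with the three reflections.
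\end{theorem}

\subsection{Removal of the gravity-wave phase}

Following the pendulum form of the model~\cite{Camassa,BS}, we put
\[
(U,V)^T=\eps\,e^{bXB}(\xi_1,\xi_2)^T,\qquad W=\eps\xi_3.
\]
This substitution commutes with the reflections, and turns~(\ref{L86}) into
\begin{equation}
\begin{gathered}
\dot{\vec\xi}=\eps(-\xi_2\xi_3,\;\xi_1\xi_3,\;-H),\qquad
\dot{\vec y}=B\vec y+\eps^2(0,bH),\\
H=\xi_1\xi_2\cos2bX+\tfrac12(\xi_1^2-\xi_2^2)\sin2bX .
\end{gathered}
\label{scaled}
\end{equation}
The mean of $H$ over the circle $X^2+Z^2=\rho$ is $J\xi_1\xi_2$, where $J(\rho)=J_0(2b\sqrt\rho)$ is an entire function.

We now apply Neishtadt's averaging (Lemma~\ref{lav} of Appendix~\ref{aA}) on a complex polydisc of arbitrarily large fixed radius. It changes $\vec\xi$ by $\Ord\eps$ and $\vec y$ by $\Ord{\eps^2}$, and we keep the same names for the new variables. Apart from a remainder $\Ord\mu$, which we set aside, the new vector field commutes with rotations of $\vec y$ and is reversed by the reflections.

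These symmetries fix its form. By rotational symmetry $\dot{\vec\xi}$ depends only on $(\vec\xi,\rho)$, and $\dot{\vec y}=(\Gamma+\Omega B)\vec y$ for scalar functions $\Gamma$ and $\Omega$ of $(\vec\xi,\rho)$. By reversibility $\dot\xi_j$ is even in $\xi_j$ and odd in the other two components. Likewise $\Gamma$ is odd, and $\Omega$ even, in all three. Also $\Gamma$ and $\Omega-1$ are $\Ord{\eps^2}$.

Since $2|b|R<j_0$, the real part of $J$ is bounded below by a positive constant on a complex neighborhood $\mathcal N$ of $[0,R^2]$. We take $\sqrt J\xi_1$ and $\sqrt J\xi_2$ as new variables $\xi_1$ and $\xi_2$. This preserves the parities. As $\dot\rho=\Ord{\eps^2}$, it gives
\begin{equation}
\dot{\vec\xi}=\eps(-a_1\xi_2\xi_3,\;a_2\xi_1\xi_3,\;-a_3\xi_1\xi_2),\qquad
\dot{\vec y}=(\eps a_4\xi_1\xi_2\xi_3+\Omega B)\vec y .
\label{avg}
\end{equation}
Here the $a_j$ are functions of $\rho$ and of
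\[
\vec q=(-\xi_1^2,\;\xi_2^2,\;-\xi_3^2).
\]
Put $L=(S+1)^2$. If the polydisc was taken large enough, the $a_j$ are holomorphic for $|q_j|<100L$ and $\rho\in\mathcal N$. By the Schwarz lemma they satisfy there
\begin{equation}
a_1,a_2,a_3=1+\Ord\eps,\qquad a_4=\Ord\eps .
\label{aj}
\end{equation}
System~(\ref{avg}) has the structure of the normal form of Cox \& Roberts~\cite{CR}. Its slow equations still involve the gravity-wave amplitude.

\subsection{Removal of the gravity-wave amplitude}

The next lemma is the central step. It is exact, and introduces no further remainder.

\begin{lemma}\label{lrig}
For small $\eps$ there are real-analytic functions $m_j(\vec q,\rho)=1+\Ord\eps$, $j=1,\dots,4$, such that along solutions of~(\ref{avg}) the quantity $m_4^2\rho$ is constant and the variables $\chi_j=m_j\xi_j$ satisfy $\dot{\vec\chi}=\eps\vec Q(\vec\chi)$. The $m_j$ are holomorphic, with the stated bound, for $|q_j|<L$ and $\rho$ in a fixed complex neighborhood of $[0,R^2]$.
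\end{lemma}

\begin{proof}
We first straighten the orbits, and then correct the speed along them. The neighborhood $\mathcal N$ is reduced a fixed number of times without comment.

On functions of $(\vec q,\rho)$, the time derivative along~(\ref{avg}) is $2\eps\xi_1\xi_2\xi_3\mathcal Y$, where
\[
\mathcal Y=a_1\partial_{q_1}+a_2\partial_{q_2}+a_3\partial_{q_3}+\rho a_4\partial_\rho .
\]
By~(\ref{aj}), the flow of $\mathcal Y$ from $|q_j|<40L$, for complex times up to $41L$, is within $\Ord\eps$ of translation along $(1,1,1,0)$. By Rouch\'e's theorem there is a unique time $\tau_j=q_j+\Ord\eps$ in which the backward flow reaches the plane $q_j=0$. The function $\tau_j$ is holomorphic, vanishes on that plane, and satisfies $\mathcal Y\tau_j=1$. The Schwarz lemma gives $\tau_j/q_j=1+\Ord\eps$. The value $\tilde\rho$ of $\rho$ on arrival at $q_3=0$ is a first integral. Integrating $\mathcal Y\rho=\rho a_4$ shows that $\tilde\rho=m_4^2\rho$ with $m_4=1+\Ord\eps$.

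Take $\tilde\xi_j=\xi_j(\tau_j/q_j)^{1/2}$ and $\tilde\rho$ as new variables, so that $\tilde q_j=\tau_j$. This change is within $\Ord\eps$ of the identity, and so is invertible for $|\tilde q_j|<39L$. On dropping the tildes we have
\begin{equation}
\dot q_1=\dot q_2=\dot q_3=2\eps\kappa\,\xi_1\xi_2\xi_3,\qquad \dot\rho=0,
\label{straight}
\end{equation}
with $\kappa(\vec q,\rho)=1+\Ord\eps$.

It remains to remove $\kappa$. Put $\sigma=q_3$ and $e_j=q_3-q_j$. Then $q_j=\sigma-e_j$, the $e_j$ are constant in time, and $e_3=0$. For a function $g(\sigma,e_1,e_2,\rho)$ define the three means
\[
M_jg=\frac1{\sigma-e_j}\int_{e_j}^\sigma g\,d\sigma ,
\]
and try $\chi_j=\xi_j(M_jg)^{1/2}$. The signed squares $-\chi_1^2$, $\chi_2^2$, $-\chi_3^2$ are then the three integrals $\int_{e_j}^\sigma g\,d\sigma$. By~(\ref{straight}) each has time derivative $2\eps\kappa g\,\xi_1\xi_2\xi_3$. The equation $\dot{\vec\chi}=\eps\vec Q$ says that this derivative equals $2\eps\chi_1\chi_2\chi_3$. Hence it suffices to find $g$ near $1$ with
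\begin{equation}
\kappa^2g^2=(M_1g)(M_2g)(M_3g).
\label{fix}
\end{equation}

We solve~(\ref{fix}) in the Banach algebra of series $g=\sum_{n\ge0}g_n\sigma^n$ whose coefficients are bounded and holomorphic for $|e_1|,|e_2|<3L$ and $\rho\in\mathcal N$, with norm
\[
\|g\|=\sum_{n\ge0}(24L)^n\sup|g_n| .
\]
Cauchy's estimates on $|\sigma|<36L$ give $\|\kappa-1\|=\Ord\eps$. Now
\[
M_j\sigma^n=\frac1{n+1}\sum_{i=0}^ne_j^i\sigma^{n-i},
\qquad\mbox{so}\qquad
\|M_j-M_3\|\le\sup_{n\ge1}\frac1{n+1}\sum_{i=1}^n8^{-i}\le\frac18 .
\]
When $\kappa=1$, equation~(\ref{fix}) has the solution $g=1$, and its linearization there is
\[
2-M_1-M_2-M_3=(2-3M_3)-(M_1-M_3)-(M_2-M_3).
\]
The first operator on the right is diagonal:
\begin{equation}
(2-3M_3)\sigma^n=\frac{2n-1}{n+1}\,\sigma^n .
\label{diag}
\end{equation}
Its inverse has norm $2$, while the other two terms together have norm at most $1/4$. The linearization is therefore invertible. The implicit function theorem gives a solution with $\|g-1\|=\Ord\eps$, and it is real for real arguments by uniqueness. Composing the two changes of variables gives $m_1$, $m_2$ and $m_3$.
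\end{proof}

To complete the proof of Theorem~\ref{t1} we put $\vec\eta=m_4\vec y$. By~(\ref{avg}), $\dot{\vec\eta}-\Omega B\vec\eta$ is a scalar multiple of $\vec\eta$. The multiple is zero because $r^2=m_4^2\rho$ is constant. The map $(\vec\xi,\vec y)\mapsto(\vec\chi,\vec\eta)$ commutes with rotations and reflections, so $\Omega$ has the stated form. This map is within $\Ord\eps$ of the identity, so it has a holomorphic inverse on a fixed neighborhood $\mathcal U$. All the changes made after averaging have bounded derivatives, and hence the remainder that we set aside is still $\Ord\mu$. Composing the changes gives~(\ref{Psi}) and~(\ref{nf}).\qed

\subsection{Discussion of the decoupling}

Firstly, we can locate the difference from the calculation of Cox \& Roberts. At each order they give the correction to the slow variables zero mean over the gravity-wave phase. That choice does not affect the slow equations at the same order. It does affect them at the next, through the commutator of the mean with $\vec Q$. Lemma~\ref{lrig} shows that this freedom is enough to remove every higher term, essentially because the numerator $2n-1$ in~(\ref{diag}) is never zero.

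Secondly, the second half of the lemma has an antecedent in singularity theory. Along an orbit of~(\ref{straight}), $dt^2$ is a quadratic differential in $\sigma$ with three simple poles. Reducing it to a polynomial model is a versality statement of the kind proved by Kostov~\cite{Kostov} for differential forms on a line.

Thirdly, the bound on $R$ marks a real change in the dynamics. At $2|b|r=j_0$ the mean of $H$ vanishes. The leading-order averaged slow system then has a whole plane of equilibria, and is not conjugate to the triad.

\section{Initialization and long-term forecasts}
\label{s3}

\subsection{Projection of initial conditions}

Fix $R$ with $2|b|R<j_0$, and consider initial data in
\[
\mathcal B_\eps=\{|\vec x|\le\eps,\ |\vec y|\le R\}.
\]
Choose $R<R_1<R_2$ with $2|b|R_2<j_0$, put $S_1=2J_0(2bR_2)^{-1/2}$, and apply Theorem~\ref{t1} with the radii $4S_1$ and $R_2$. By~(\ref{Psi}), $\mathcal B_\eps$ lies in the image of $\{|\vec\chi|\le S_1,\ r\le R_1\}$. We define the slow manifold $\cM$ by $\vec\eta=\vec0$, and the initialization $\Pi$ by
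\[
\Pi\,\Psi(\vec\chi,\vec\eta)=\Psi(\vec\chi,\vec0).
\]
To leading order in $\eps$, $\Pi$ leaves $W$ unchanged and makes the replacement
\begin{equation}
U+iV\ \longmapsto\ \sqrt{J_0(2b|\vec y|)}\;e^{-ibX}(U+iV).
\label{lead}
\end{equation}
The part linear in $\vec y$ is the leading ``initial slip'' of~\cite{CR}. The Bessel factor compensates for the weakening of the triad interaction by the gravity waves.

We say that a solution $\hat{\vec p}(t)$ of~(\ref{L86}) \emph{tracks} a solution $\vec p(t)$ over an interval of time if, throughout that interval,
\[
|\hat{\vec p}(t)-\Pi\vec p(t)|\le e^{-c/\eps}
\qquad\mbox{and}\qquad |r(t)-r(0)|\le e^{-c/\eps},
\]
where $r(t)$ is the gravity-wave amplitude of $\vec p(t)$. Thus $\hat{\vec p}$ stays balanced, and it agrees with the uninitialized forecast once the gravity waves are filtered from the latter. Even without filtering,~(\ref{Psi}) and Cauchy's estimates give
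\begin{equation}
\begin{gathered}
|U-\hat U|+|V-\hat V|\le C\bigl(\eps\,r(0)+e^{-c/\eps}\bigr),\\
|W-\hat W|\le C\bigl(\eps^2r(0)+e^{-c/\eps}\bigr).
\end{gathered}
\label{raw}
\end{equation}
These bounds allow for the fast wiggles of $\vec p$, and they do not grow with time.

\begin{theorem}\label{t2}
There is $c>0$ such that the following hold for all sufficiently small $\eps$ and for $\vec p(0)\in\mathcal B_\eps$.
\begin{itemize}
\item[(a)] The solution from $\Pi\vec p(0)$ tracks $\vec p(t)$ for $|t|\le c/\eps^2$.
\item[(b)] If $|u^2-w^2|\ge e^{-c/\eps}$ initially, then it tracks $\vec p(t)$ for $|t|\le e^{c/\eps}$.
\item[(c)] If $\vec p(0)$ lies outside a subset of $\mathcal B_\eps$ of relative volume at most $e^{-c/\eps}$, then a periodic solution of~(\ref{L86}) tracks $\vec p(t)$ for all $t\in\mathbb R$.
\end{itemize}
\end{theorem}

The planes $u=\pm w$ excluded in (b) are the separatrices of the triad. The periodic solution in (c) starts within $e^{-c/\eps}$ of $\Pi\vec p(0)$. We obtain it by the symmetric shooting with which Lorenz~\cite{L86} built his ``slowest invariant manifold'' (\SIM).

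\subsection{Forecasts over exponentially long times}

By~(\ref{nf}), the quantities $u^2+v^2$, $v^2+w^2$ and $r$ change at the rate $\Ord\mu$. For $|t|\le\mu^{-1/2}$ they change by $\Ord{\mu^{1/2}}$. During this time the initialized and uninitialized solutions stay in the domain of $\Psi$, and $\hat{\vec\eta}=\Ord{\mu^{1/2}}$. So we need only compare $\vec\chi(t)$ with $\hat{\vec\chi}(t)$, and these are equal initially. Gronwall's inequality bounds their difference by $C\mu|t|e^{C\eps|t|}$, which proves (a).

For the other parts let $\delta=e^{-c_1/\eps}$. We write $N$ for exponents that do not depend on $c_1$, and choose $c_1$ small at the end. Any constant, and any fixed power of $1/\eps$, is less than $1/\delta$ when $\eps$ is small.

Let $Q^\tau$ be the flow of $\vec Q$. In the sector $w>|u|$ its orbits are
\begin{equation}
Q^\tau(\lambda k,0,\lambda)=\lambda\,(k\,\mathrm{cn}\,\lambda\tau,\;k\,\mathrm{sn}\,\lambda\tau,\;\mathrm{dn}\,\lambda\tau),
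\label{ell}
\end{equation}
where $\lambda^2=v^2+w^2$ and the modulus $k$ satisfies $1-k^2=|u^2-w^2|/\lambda^2$. The period is $T=4K/\lambda$, with $K=K(k)$ the complete elliptic integral. The other three sectors follow from the symmetries $(u,v,w)\mapsto(w,v,u)$ and $(u,v,w)\mapsto(-u,v,-w)$ of $\vec Q$.

Suppose that $\vec\chi$ is bounded and $|u^2-w^2|\ge\delta/2$. Then
\[
K\le C+\tfrac12\log(1/\delta),\qquad T\ge 1/C,\qquad |\nabla T|\le\delta^{-N}.
\]
On the orbit $\|D\vec Q\|\le2\lambda$, so
\begin{equation}
\|DQ^\tau\|\le e^{8K}\le C\delta^{-4}\qquad\mbox{for }|\tau|\le T.
\label{oneper}
\end{equation}
Differentiating the identity $Q^\tau(\vec\chi)=Q^{\tau-jT(\vec\chi)}(\vec\chi)$, with $j$ the integer part of $\tau/T$, we find that $\|DQ^\tau\|\le\delta^{-N}(1+|\tau|)$ for all $\tau$.

Now let a solution of~(\ref{nf}) start with $|u^2-w^2|\ge\delta$. If $c_1$ is small, it satisfies $|u^2-w^2|\ge\delta/2$ for $|t|\le1/\delta$. The $s$-derivative of $Q^{\eps(t-s)}(\vec\chi(s))$ is $DQ^{\eps(t-s)}$ applied to the remainder in~(\ref{nf}). Integrating over $s$, and increasing $N$, gives
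\[
|\vec\chi(t)-Q^{\eps t}(\vec\chi(0))|\le\mu\delta^{-N}\qquad\mbox{for }|t|\le1/\delta .
\]
The same bound holds for $\hat{\vec\chi}$. For small $c_1$ this proves (b).

\subsection{Forecasts for all time}

To prove (c) we show that most solutions have an exact Rossby frequency. We then construct a balanced periodic solution with precisely that frequency.

\paragraph{Angle variables.}
In each sector we parametrize~(\ref{ell}) by $k$, the frequency $\nu=\pi\lambda/(2K)$ and the phase $\varphi=\nu\tau$. We also put $\vec\eta=r(-\sin\theta,\cos\theta)$. Then $\cR_V$ changes the signs of $\varphi$ and $\theta$. We restrict $I=(\nu,k,r)$ to the compact set
\[
\cG=\{\delta\le\lambda\le S_1,\quad\delta\le k\le1-\delta,\quad\delta\le r\le R_1\}.
\]
This omits a volume $\Ord{\delta^{1/2}}$ from $\{|\vec\chi|\le S_1,\ r\le R_1\}$.

Since $Q^\tau$ preserves volume, the Jacobian of $(\varphi,\nu,k)\mapsto\vec\chi$ may be evaluated at $\varphi=0$. It is $\pm(2K/\pi)^2\lambda^2k$, whose modulus lies between $\delta^3$ and $C\eps^{-2}$. The Gronwall estimate~(\ref{oneper}) also applies, up to a constant, to complex orbits that start within $\delta^N$ of the real ones. Hence this map is holomorphic on a complex $\delta^N$-neighborhood of its real domain. Its derivative, and the inverse of its derivative, are bounded there by $\delta^{-N}$.

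Let $\bar\Omega(I)$ be the mean of $\Omega$ over $\varphi$, and put
\[
\vartheta=\theta-\frac1{\eps\nu}\int_0^\varphi(\Omega-\bar\Omega)\,d\varphi .
\]
The integral is periodic and odd in $\varphi$, and $\eps\nu\ge\delta^2$. With $\phi=(\varphi,\vartheta)$, equations~(\ref{nf}) become
\begin{equation}
\dot\phi=\omega(I)+F_\phi(\phi,I),\qquad \dot I=F_I(\phi,I),
\label{aa}
\end{equation}
where $\omega=(\eps\nu,\bar\Omega)$. By reversibility $F_\phi$ is even and $F_I$ is odd in $\phi$.

We now fix $d=\delta^N$ with $N$ large, and then take $c_1$ so small that $\mu\le d^{102}$. We then have $\eps\nu\ge d$ on $\cG$. On the complex $d$-neighborhood of $\mathbb T^2\times\cG$,
\begin{equation}
\|D\omega\|\le1/d,\qquad \|\partial\vec\chi/\partial(\varphi,\nu,k)\|\le1/d,\qquad |F_\phi|,|F_I|\le d^{100}.
\label{tame}
\end{equation}
At fixed $(\varphi,k)$ the vector $\vec\chi$ is proportional to $\nu$. So $\nu\,\partial\bar\Omega/\partial\nu$ is the mean of $\vec\chi\cdot\nabla_{\vec\chi}\Omega$, which is $\Ord{\eps^2}$. It follows that
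\begin{equation}
\frac{\partial}{\partial\nu}\,\frac{\eps\nu}{\bar\Omega}\ge\frac\eps2
\label{twist}
\end{equation}
on $\cG$, and also at $r=0$.

\paragraph{The exceptional data.}
By~(\ref{tame}) and~(\ref{twist}), Lemma~\ref{lkam} of Appendix~\ref{aB} applies. Outside a set of measure $\Ord d$, the solution from $(\varphi_0,\vartheta_0,\nu_0,k_0,r_0)$ has a frequency $\varpi$ such that, for all $t$,
\begin{equation}
|I(t)-I(0)|\le d^{80},\qquad|\varphi(t)-\varphi_0-\varpi t|\le d^{80},\qquad|\varpi-\eps\nu_0|\le d^{79}.
\label{qp}
\end{equation}
We also require that the corresponding balanced orbit be non-resonant:
\begin{equation}
\left|\frac{\bar\Omega(\nu_0,k_0,0)}{\eps\nu_0}-n\right|\ge d\qquad\mbox{for all integers }n.
\label{nonres}
\end{equation}
This can fail only for $n\ge1$, and then $\eps\nu_0/\bar\Omega$ lies in an interval of length at most $3d/n^2$. By~(\ref{twist}) we lose a measure $\Ord{d/\eps}$. The total volume lost in $(\vec\chi,\vec\eta)$-space is thus $\Ord{\delta^{1/2}+d/\eps^3}=\Ord{\delta^{1/2}}$. The Jacobian of $\Psi$ is $\Ord{\eps^3}$, so the relative volume lost in $\mathcal B_\eps$ is also $\Ord{\delta^{1/2}}$.

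\paragraph{The balanced solution.}
Let $t_*=\pi/(2\varpi)$, so that $1/(C\eps)\le t_*\le4/d$. In the variables $(\varphi,\nu,k,\vec\eta)$, consider the solutions of~(\ref{nf}) that start from
\[
\hat\varphi=0,\quad\hat\nu=\nu_0+\alpha,\quad\hat k=k_0,\quad\hat{\vec\eta}=(0,z),
\qquad |\alpha|,|z|\le d^{20}.
\]
These initial points are fixed by $\cR_V$, that is, they have $V=X=0$. The remainders in the equations are $\Ord{d^{100}}$. So for $|t|\le4t_*$ the quantities $\hat\nu$, $\hat k$ and $|\hat{\vec\eta}|$ change by $\Ord{d^{99}}$, and $\hat\varphi=\eps(\nu_0+\alpha)t+\Ord{d^{98}}$. In particular
\begin{align}
\hat\varphi(t_*)-\pi/2&=\eps t_*\alpha+\Ord{d^{78}},\label{sh1}\\
\hat{\vec\eta}(t_*)&=z(-\sin\Theta,\cos\Theta)+\Ord{d^{99}},\label{sh2}
\end{align}
where $\Theta=\int_0^{t_*}\Omega\,dt$ is taken along the solution.

By~(\ref{tame}), $\hat{\vec\chi}(t)$ is within $\Ord{d^{18}}$ of the triad solution with coordinates $(\eps\nu_0t,\nu_0,k_0)$. Since $\Omega$ is even in $u$, $v$ and $w$, its mean over a quarter period of that solution is its full mean. Hence
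\[
\Theta=\frac\pi2\,\frac{\bar\Omega(\nu_0,k_0,0)}{\eps\nu_0}+\Ord{d^{17}}.
\]
By~(\ref{nonres}), $\sin\Theta$ and $\cos\Theta$ each keep one sign, and have modulus at least $d/2$, over the whole square of values $(\alpha,z)$.

Thus~(\ref{sh1}) has opposite signs on the two sides $\alpha=\pm d^{20}$, and each component of~(\ref{sh2}) has opposite signs on the two sides $z=\pm d^{20}$. The Poincar\'e--Miranda theorem states that two continuous functions with these sign properties have a common zero in the square. We may therefore arrange that $\hat\varphi(t_*)=\pi/2$ and that one chosen component of $\hat{\vec\eta}(t_*)$ vanishes.

In the sectors $|w|>|u|$ we have $u=0$ at $\varphi=\pi/2$, and we choose $\hat\eta_1(t_*)=0$. Then $\hat{\vec p}(t_*)$ is fixed by $\cR=\cR_U$, which is Lorenz' condition $U=X=0$. In the other sectors $w=0$ at $\varphi=\pi/2$. There we choose $\hat\eta_2(t_*)=0$, and $\hat{\vec p}(t_*)$ is fixed by $\cR=\cR_W$. In either case reversibility gives $\hat{\vec p}(t+2t_*)=\cR\cR_V\hat{\vec p}(t)$. Hence $\hat{\vec p}$ has period $4t_*=2\pi/\varpi$ exactly.

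Over one period we have $\hat\varphi-\varpi t=\Ord{d^{19}}$, while $\hat\nu-\nu_0$, $\hat k-k_0$ and $\hat{\vec\eta}$ are $\Ord{d^{20}}$. By periodicity these bounds hold for all $t$, with angles taken modulo $2\pi$. We advance $\hat{\vec p}$ by the time $\varphi_0/\varpi$ and compare with~(\ref{qp}). Then~(\ref{tame}) gives $\hat{\vec\chi}(t)-\vec\chi(t)=\Ord{d^{18}}$ for all $t$. This proves (c), and Theorem~\ref{t2} follows on taking $c$ small enough.\qed

\section{Non-existence of an exact slow manifold}
\label{s4}

If the remainder in~(\ref{nf}) were zero, $\cM$ would be invariant. The computations of Lorenz~\cite{L86} and Lorenz \& Krishnamurthy~\cite{LK}, and the asymptotics of Vanneste~\cite{V04,V08}, indicate that no slow manifold is invariant. Resonance is the recognized obstacle (Sijbrand~\cite{Sij}), and Cox \& Roberts~\cite{CR} calculated its effect to first order in $b$. For a proof at a given $b$, one must exclude the possibility that the resonant terms cancel. We do that here for every $b\ne0$.

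Write the slow equations of~(\ref{L86}) as $\dot{\vec x}=\vec f(\vec x,\vec y)$. The graph $\vec y=\vec h(\vec x)$ is invariant when its \emph{defect}
\[
\vec\Delta=\frac{\partial\vec h}{\partial\vec x}\,\vec f(\vec x,\vec h)-B\vec h-(0,bUV)
\]
vanishes. Consider all $\vec h$ that are holomorphic on the polydisc $|U|,|V|,|W|<\eps$ and satisfy $|\vec h|\le\eps^{3/2}$ there. Let $\mathcal E(\eps)$ be the infimum of $\sup|\vec\Delta|$ over these $\vec h$. By Theorem~\ref{t1} with $S\ge2$, $\cM$ is such a graph, and $\mathcal E(\eps)\le Ce^{-c_0/\eps}$.

\begin{theorem}\label{t3}
\begin{itemize}
\item[(a)] For every $b\ne0$, no $C^\infty$ graph $\vec y=\vec h(\vec x)$ over a neighborhood of the origin is invariant. In particular, the power series of the slow manifold diverges.
\item[(b)] For almost every $b$ there is $C$ such that $\mathcal E(\eps)\ge e^{-C/\eps}$ along a sequence $\eps\to0$.
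\item[(c)] If $b^2$ is rational and non-zero, as for Lorenz' value $b=1/2$, then $\mathcal E(\eps)\ge\exp(-C\eps^{-1}\log^2\eps)$ for all small $\eps$.
\end{itemize}
\end{theorem}

\subsection{The resonant coefficients}

Let $b\neq0$, $\beta=b^2$ and $\gamma=1/(2n)$, where $n$ is a large integer. Small Rossby oscillations about the equilibrium $\vec x=(0,0,\gamma)$ have frequency $\gamma$, so their $2n$-th harmonic resonates with the gravity waves. We shall find that the strength of this resonance is $P_n(\beta)=A_n$, where $A_1=1$ and
\begin{equation}
(m-1)A_m=\sum_{j=1}^{m-1}\frac{\Lambda_j}{j}A_jA_{m-j},\qquad
\Lambda_j=1-\frac{\beta j^2}{n^2-j^2},
\label{rec}
\end{equation}
for $2\le m\le n$. Specifically, we show that
\begin{equation}
|P_n(\beta)|\le e^{Cn}\,\mathcal E(\eps)\qquad\mbox{when }1\le n\eps\le3 .
\label{key}
\end{equation}

Take any admissible $\vec h=(h_1,h_2)$, and put $\Delta_*=\sup|\vec\Delta|$. Note that $2\gamma\le\eps$ and $\vec h=\Ord{\gamma^{3/2}}$. The complex plane $V=-iU$ is invariant under $\dot{\vec x}=\vec f(\vec x,\vec h)$, and on it
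\[
\dot U=iU(W-bh_2),\qquad \dot W=iU^2 .
\]
By Rouch\'e's theorem there is $W_0=\gamma+\Ord{\gamma^{3/2}}$ with $W_0-bh_2(0,0,W_0)=\gamma$. Solve $dW/dU=U/(W-bh_2)$ with $W(0)=W_0$. The right-hand side has modulus at most $1/2$ for $|U|,|W-W_0|\le\gamma/4$, so the solution is holomorphic for $|U|<\gamma/4$. On this invariant curve $\dot U=iU\psi(U)$, where $\psi(0)=\gamma$ and $|\psi/\gamma-1|\le1/2$. The variable
\[
z=\frac{U}{\sqrt2\,\gamma}\exp\int_0^U\Bigl(\frac\gamma\psi-1\Bigr)\frac{dU}U
\]
satisfies $\dot z=i\gamma z$. It is a uniformly bounded function of $U/\gamma$, with derivative $1/\sqrt2$ at zero. Hence it is a co-ordinate on a disc $|z|\le z_0$ whose radius is independent of $n$.

On the curve put $(X,Z)=\vec h$, and expand
\[
U^2=2\gamma^2\sum_{j\ge1}s_jz^j,\qquad W=\sum_{j\ge0}W_jz^j,\qquad Z=\sum_{j\ge0}Z_jz^j,
\]
where $s_1=0$ and $s_2=1$. We have $\dot W=iU^2$, and
\[
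\ddot Z+Z=-ib\,\frac{d}{dt}U^2+\Delta_1+\dot\Delta_2 .
\]
For $1\le j\le2n$ these give
\begin{equation}
W_j=\frac{2\gamma s_j}j,\qquad
(1-j^2\gamma^2)Z_j=2bj\gamma^3s_j+\delta_j,\qquad|\delta_j|\le2\Delta_*z_0^{-j}.
\label{WZ}
\end{equation}
At $j=2n$ the coefficient of $Z_j$ vanishes, and therefore
\begin{equation}
|s_{2n}|\le e^{Cn}\Delta_* .
\label{s2n}
\end{equation}
On the other hand, substituting~(\ref{WZ}) into $d(U^2)/dt=2iU^2(W-bZ)$ gives
\begin{equation}
(m-2)s_m=\sum_{j=1}^{m-2}\Bigl(\frac4j\Lambda_{j/2}s_j+\zeta_j\Bigr)s_{m-j},
\qquad 3\le m\le2n.
\label{srec}
\end{equation}
Here $\zeta_j=-2b\delta_j/[\gamma(1-j^2\gamma^2)]$, so that $|\zeta_j|\le e^{Cn}\Delta_*$. If all the $\zeta_j$ vanish then the odd $s_m$ vanish, and~(\ref{srec}) is~(\ref{rec}) with $s_{2m}=A_m$.

In general~(\ref{srec}) defines $s_{2n}$ as a polynomial in the $\zeta_j$, which we now bound for $\max|\zeta_j|\le1$. Put $\ell_j=2n/(2n-j)$, so that $|\Lambda_{j/2}|\le(1+\beta)\ell_j$. The $\ell_j$ exceed $1$ and increase, so
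\[
(\ell_1\cdots\ell_j)(\ell_1\cdots\ell_{m-j-1})\le\ell_1\cdots\ell_{m-1}.
\]
Induction gives $|s_m|\le t_m\ell_1\cdots\ell_{m-1}$, where $t=\sum_{m\ge2}t_mz^m$ solves
\[
t=z^2+t\,[\,4(1+\beta)t+z/(1-z)\,].
\]
This equation does not involve $n$, and its solution is analytic at $z=0$, so $t_m\le C^m$. Also $\ell_1\cdots\ell_{2n-1}=(2n)^{2n}/(2n)!\le e^{2n}$. Thus the polynomial is bounded by $e^{Cn}$, and the Schwarz lemma gives
\[
|s_{2n}-P_n(\beta)|\le2e^{Cn}\max|\zeta_j| .
\]
With~(\ref{s2n}) this yields $|P_n(\beta)|\le e^{Cn}\Delta_*$, for a larger $C$, provided that $\max|\zeta_j|\le1$. Otherwise $\Delta_*\ge e^{-Cn}$, and the same conclusion follows from $|P_n(\beta)|\le e^{Cn}$. This proves~(\ref{key}).

Suppose instead that $\vec h$ is $C^\infty$ near the origin and has zero defect. On the $W$-axis $\vec f=\vec0$, so $\vec h=\vec0$ there. We can repeat the derivation of~(\ref{WZ}) and~(\ref{srec}) in formal power series, using the Taylor series of $\vec h$ at $(0,0,\gamma)$ and taking $W_0=\gamma$. All the $\delta_j$ are now zero. Hence \emph{a smooth invariant slow manifold requires $P_n(\beta)=0$ for all large $n$.}

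\subsection{Non-vanishing of the resonant coefficients}

By~(\ref{rec}), $P_n$ is a polynomial in $\beta$ of degree at most $n-1$, with rational coefficients. When $\beta=0$ the recurrence is solved by $A_m=m2^{1-m}$, so
\begin{equation}
P_n(0)=n2^{1-n}.
\label{P0}
\end{equation}
Individual resonances do cancel; for example, $P_2=1-\beta/3$. We use arithmetic to show that infinitely many of them survive.

If $\beta$ is transcendental then $P_n(\beta)\ne0$ for all $n$, by~(\ref{P0}). Let $\beta\ne0$ be algebraic. For a prime $p$, extend the $p$-adic valuation $v_p$ to $\mathbb Q(\beta)$, with $v_p(p)=1$. For all large $p$ we have $v_p(\beta)=0$. Take $n=p-1$. Among $1\le j<n$, the number $n^2-j^2=(n-j)(n+j)$ is divisible by $p$ only for $j=1$, and then exactly once. Thus
\[
v_p(\Lambda_1)=-1,\qquad v_p(\Lambda_j)\ge0\quad\mbox{for }2\le j<n.
\]
We claim that $v_p(A_m)=1-m$ for $m\le n$. This holds for $m=1$. In~(\ref{rec}) the factors $m-1$ and $j$ are prime to $p$. By induction the term $j=1$ has valuation $1-m$, while every other term has valuation at least $2-m$. This proves the claim. Therefore
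\begin{equation}
P_{p-1}(\beta)\ne0\qquad\mbox{for all large primes }p,
\label{prime}
\end{equation}
and part (a) follows.

For (b), factorize $P_n(\beta)=P_n(0)\prod_i(1-\beta/\beta_i)$, and write $\log^-s=\max(0,-\log s)$. For any $a>0$ and any complex $\beta_i\ne0$,
\[
\int_0^a\log^-|1-\beta/\beta_i|\,d\beta\le4a .
\]
Indeed, $|1-\beta/\beta_i|$ is at least $1/2$ if $|\beta_i|\ge2a$, and is at least $|\beta-\mathrm{Re}\,\beta_i|/(2a)$ otherwise. With~(\ref{P0}), the integrals of $n^{-1}\log^-|P_n|$ over $[0,a]$ are therefore bounded. By Fatou's lemma, $\liminf n^{-1}\log^-|P_n(\beta)|$ is finite for almost every $\beta>0$. Part (b) follows from~(\ref{key}) with $\eps=1/n$.

For (c), let $\beta$ have denominator $k_0$, and put
\[
k_j=k_0\,j(n^2-j^2),\qquad D_m=(m-1)!\prod_{j=1}^{n-1}k_j^{\lfloor(m-1)/j\rfloor}.
\]
Then $k_j\Lambda_j/j$ is an integer. On comparing exponents we see that $(m-1)k_jD_jD_{m-j}$ divides $D_m$ for $1\le j<m$. By induction $D_mA_m$ is an integer. Since $\log D_n\le Cn\log^2n$, a non-zero $P_n(\beta)$ has modulus at least $\exp(-Cn\log^2n)$. By Bertrand's postulate there is a prime $p$ with $1\le(p-1)\eps\le3$. Part (c) follows from~(\ref{key}) and~(\ref{prime}).\qed

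\section{Conclusions}
\label{s5}

In L86, and to within exponentially small terms, gravity waves of finite amplitude do not change the kind of motion that the Rossby waves perform. They change only which solution of the quasi-geostrophic triad is followed. An initialization that selects this solution has no $r^{-2}$ limit on its forecast. For all but an exponentially small fraction of the data, one balanced periodic solution gives the right forecast for ever. An exponentially small error in the normal form does remain, and Theorem~\ref{t3} shows that this is a property of the model.

We contrast this with the general warning of Cox \& Roberts~\cite{CR,CR95}. Their example, in which the square of a fast variable drives a steady drift of a slow one, shows correctly that some systems admit no forecast-preserving initialization. What does not follow is that terms in $r^2$ in one normal form always have this effect. In L86 the three reflections force the slow equations into the form~(\ref{avg}), and Lemma~\ref{lrig} shows that every such system is the triad in other co-ordinates. Our proofs of Theorems~\ref{t1} and~\ref{t2} use neither the Hamiltonian structure of~(\ref{L86}) nor its exact invariants.

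The results have definite limits. They hold for sufficiently small $\eps$, and we have not estimated the constants. In particular we have not established the precise exponent predicted by Vanneste~\cite{V04}. Exponential accuracy requires the full projection $\Pi$, of which~(\ref{lead}) is only the leading term. The correction in Theorem~\ref{t2}(c) depends on the exact Rossby frequency of the data. Finally, the triad is integrable, and we make no claim about models whose slow dynamics are chaotic.

\appendix

\section{Averaging over the gravity waves}
\label{aA}

This is the argument of Neishtadt~\cite{N84}, arranged to respect the reflections. In this appendix $\vec p=(\vec\xi,\vec y)$. We write~(\ref{scaled}) as $\dot{\vec p}=\cL\vec p+E_0(\vec p)$, where $\cL\vec p=(\vec0,B\vec y)$. We use the maximum norm in the co-ordinates $(\xi_1,\xi_2,\xi_3,X+iZ,X-iZ)$, and $\mathcal D_s$ denotes the complex polydisc of radius $s$. The reflections, and the rotations $e^{\tau\cL}$ for real $\tau$, are isometries. For a vector field $E$ put $E_\tau(\vec p)=e^{-\tau\cL}E(e^{\tau\cL}\vec p)$, and let $\bar E$ be its mean over $\tau$.

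\begin{lemma}\label{lav}
For each $s$ there is $c_0>0$ such that, for small $\eps$, a one-to-one holomorphic change of variables on $\mathcal D_s$ transforms~(\ref{scaled}) into $\dot{\vec p}=\cL\vec p+G+E$, with
\[
G=\bar G=\bar E_0+\Ord{\eps^2},\qquad E=\Ord{e^{-c_0/\eps}}.
\]
The change is real, commutes with the reflections, and alters $\vec\xi$ by $\Ord\eps$ and $\vec y$ by $\Ord{\eps^2}$. The reflections reverse both $G$ and $E$.
\end{lemma}

\begin{proof}
Suppose that $G=\bar G$, that $G$ and $E$ are real and reversible, and that the supremum norms on $\mathcal D_{s'}$ satisfy $|G|+|E|\le M$ and $\pi|E|\le h$. Put
\[
Y=\frac1{2\pi}\int_0^{2\pi}(\tau-\pi)E_\tau\,d\tau .
\]
Then $|Y|\le\pi|E|/2\le h/2$, and integration by parts gives $DY\,\cL\vec p-\cL Y=E-\bar E$. The substitution $\tau\mapsto2\pi-\tau$ shows that $Y$ commutes with each reflection.

On replacing $\vec p$ by $\vec p+Y(\vec p)$, the vector field becomes $\cL\vec p+(G+\bar E)+E'$, where
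\[
(1+DY)E'=(G+E)(\vec p+Y)-(G+E)(\vec p)-DY\,(G+\bar E).
\]
Cauchy's estimates give $\|DY\|\le|Y|/h\le1/2$ on $\mathcal D_{s'-h}$. Hence, on $\mathcal D_{s'-2h}$, the substitution is one-to-one and
\[
|E'|\le4M|Y|/h\le2\pi M|E|/h .
\]

We start on $\mathcal D_{s+3}$ with $G=0$ and $E=E_0$, and take $M=C\eps\ge2|E_0|$. One step with $h=1$ leaves a remainder $\Ord{\eps^2}$. It alters $\vec y$ by only $\Ord{\eps^2}$, because that is the size of the $\vec y$-component of $E_0$. We then take $\lfloor1/(2h)\rfloor$ steps with $h=4\pi M$, each of which halves the remainder. Together these steps change $G$ and the variables by $\Ord{\eps^2}$, so the hypotheses persist. The number of steps is proportional to $1/\eps$, which gives the bound on $E$.
\end{proof}

\section{Solutions with exact frequencies}
\label{aB}

The following is a form of the reversible \textsc{kam} theorem (Moser~\cite{Moser}; Sevryuk~\cite{Sev}). Combining such a theorem with averaging, to obtain an exponentially small exceptional set, goes back to Neishtadt~\cite{N81}. We give a proof because we need polynomial dependence on the width of the complex domain. The exponents are chosen for convenience. Vectors carry the maximum norm, except that $|l|=|l_1|+|l_2|$ for $l\in\mathbb Z^2$.

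\begin{lemma}\label{lkam}
The following holds for all $d$ below an absolute constant. Let $\cG\subset\mathbb R^3$ be compact. Let a real system of the form~(\ref{aa}) be holomorphic on the complex $d$-neighborhood of $\mathbb T^2\times\cG$, with $F_\phi$ even and $F_I$ odd in $\phi$, and with $\|D\omega\|\le1/d$ and $|F|\le d^{100}$. Suppose that $|\omega-(0,1)|\le1/4$ on $\cG$, and that
\[
|(\omega_1/\omega_2)(I)-(\omega_1/\omega_2)(I')|\ge d\,|I-I'|
\]
whenever $I,I'\in\cG$ differ only in their first component. Then there is a Borel set, meeting each line in the direction of that component in measure at most $Cd$, such that every solution starting in $\mathbb T^2\times\cG$ outside this set satisfies
\[
|I(t)-I(0)|\le d^{80},\qquad|\phi(t)-\phi(0)-\vec\varpi t|\le d^{80}
\]
for all $t$, for some $\vec\varpi$ within $d^{79}$ of $\omega(I(0))$.
\end{lemma}

\begin{proof}
Put $d_0=d$ and $d_{n+1}=d_n^{3/2}$. We follow one initial point $P_0$ through a sequence of changes of variables. At stage $n$ it has real co-ordinates $P_n=(\phi^n,I^n)$. The system is real and reversible, with frequency map $\omega^n$ and remainder $F^n$, on
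\[
\mathcal D_n=\{|\mathrm{Im}\,\phi|<d_n,\ |I-I^n|<d_n^{10}\},
\]
where $\|D\omega^n\|\le2/d$ and $|F^n|\le d_n^{100}$. We write $a\mathcal D_n$ for the domain with both widths multiplied by $a$. Put $\vec\varpi_n=\omega^n(I^n)$. The point is discarded at stage $n$ unless
\begin{equation}
|l\cdot\vec\varpi_n|>d_n^6\qquad\mbox{for }0<|l|\le d_n^{-2}.
\label{test}
\end{equation}

\emph{One step.} If~(\ref{test}) holds then $|l\cdot\omega^n|\ge d_n^6/2$ throughout $\mathcal D_n$ for these $l$. Let $\tilde F$ be the Fourier series of $F^n$ truncated to $|l|\le d_n^{-2}$. Let $\bar F_\phi$ be the mean of $F^n_\phi$; the mean of $F^n_I$ is zero by oddness. Define $Y=(Y_\phi,Y_I)$ to be the trigonometric polynomial of this degree, with zero mean, that solves
\[
\omega^n\cdot\partial_\phi Y_I=\tilde F_I,\qquad
\omega^n\cdot\partial_\phi Y_\phi=\tilde F_\phi-\bar F_\phi+D\omega^n\,Y_I .
\]
There are at most $9d_n^{-4}$ modes, and the Fourier coefficients of $F^n$ are at most $d_n^{100}e^{-|l|d_n}$. So $|Y|\le Cd_n^{83}$ on $\mathcal D_n$, and $\|DY\|\le Cd_n^{73}$ on $\frac34\mathcal D_n$. Since $Y_\phi$ is odd and $Y_I$ is even, the substitution $P\mapsto P+Y(P)$ preserves reversibility.

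Put $\omega^{n+1}=\omega^n+\bar F_\phi$. The new remainder satisfies
\begin{align*}
(1+DY)F^{n+1}={}&\bigl(\omega^n(I+Y_I)-\omega^n-D\omega^n\,Y_I,\;0\bigr)+\bigl[F^n(P+Y)-F^n\bigr]\\
&+\bigl[F^n-\tilde F\bigr]-DY\,(\bar F_\phi,0).
\end{align*}
On $\frac12\mathcal D_n$ the first term is $\Ord{d_n^{-11}d_n^{166}}$. The second and fourth are $\Ord{d_n^{173}}$, and the third is smaller than any power of $d_n$. Hence $|F^{n+1}|\le d_n^{150}=d_{n+1}^{100}$. The derivative of the frequency map changes by $\Ord{d_n^{90}}$, and these changes sum to less than $1/d$. The equation $P_{n+1}+Y(P_{n+1})=P_n$ has a real solution, by contraction, and $\mathcal D_{n+1}\subset\frac14\mathcal D_n$. This completes the step. We note that $\vec\varpi_{n+1}-\vec\varpi_n$ is the value at $P_{n+1}$ of the function
\begin{equation}
\omega^n(I)-\omega^n(I+Y_I)+\bar F_\phi(I),
\label{incr}
\end{equation}
which is holomorphic and bounded by $d_n^{80}$ on $\frac12\mathcal D_n$.

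\emph{Points never discarded.} At stage $n$, and for $|t|\le1/d_n$, the solution from $P_n$ satisfies
\[
|I-I^n|\le d_n^{99},\qquad|\phi-\phi^n-\vec\varpi_nt|\le3d_n^{97}.
\]
The changes of variables together move a point by $\Ord{d^{83}}$. Fixing $t$ and letting $n\to\infty$ gives the stated bounds, with $\vec\varpi=\lim\vec\varpi_n$.

\emph{The discarded points.} Let $P_0$ and $P_0'$ both pass stages $0,\dots,n$. We claim that their increments $\vec\varpi_{n+1}-\vec\varpi_n$ differ by at most $d_n^{60}|P_0-P_0'|$. If $|P_0-P_0'|\ge d_n^{11}$, this follows from the bound on~(\ref{incr}).

If the points are closer, we use the fact that the formulae for $Y$ do not depend on the centre of the domain. By induction on $j\le n$, the two systems at stage $j$ agree where their domains overlap, and the overlap contains $\frac34\mathcal D_j$. The distance between the two points grows at each stage by a factor at most $1+Cd_j^{73}$, so it stays below $2|P_0-P_0'|$. The two increments are thus values of the same function~(\ref{incr}), and the claim follows from Cauchy's estimate. The same argument shows that the points passing stages $0,\dots,n$ form a relatively open set. The discarded set is therefore Borel.

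On summing the increments, we see that $\vec\varpi_n-\vec\varpi_0$ is $\Ord{d^{80}}$ and has Lipschitz constant $\Ord{d^{60}}$ on the set of points that reach stage $n$. The Lipschitz constant of $\vec\varpi_0$ is $\Ord{1/d}$. Consider one line in the direction of the first component of $I$. At any two of its points that reach stage $n$, the ratios of the components of $\vec\varpi_n$ differ by at least $d/2$ times the distance between the points.

If~(\ref{test}) fails for $l$, then $l_1\ne0$ and this ratio is within $2d_n^6$ of $-l_2/l_1$. The points of the line at which that happens form a set of diameter at most $8d_n^6/d$. Summing over $l$, the measure discarded from the line at stage $n$ is at most $72d_n^2/d\le72d_n$. The sum over $n$ is $\Ord d$.
\end{proof}

\end{document}
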